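\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\eps{\varepsilon}
\newcommand\cC{{\mathcal C}}
\newcommand\cF{{\mathcal F}}
\DeclareMathOperator{\cl}{cl}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{prob}[theorem]{Problem}

\begin{document}

\title{The exponent of the largest $B_d$-free subfamily}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(m,B_d\text{\rm -free})$ be the largest integer such that every family of $m$ sets has a subfamily of this size containing no Boolean algebra of dimension $d$. We prove that
$f(m,B_d\text{\rm -free})=m^{1-1/(2^d-1)+o(1)}$ for every $d\ge 2$. This closes the gap between the exponents obtained by Bar\'at, F\"uredi, Kantor, Kim, and Patk\'os, which agree only for $d=2$. The main step is to show that among any $m$ sets one can find $m^{1-o(1)}$ that span at most $m^{2+o(1)}$ Boolean algebras of dimension $d$. We also determine the exponent when a product of $d$ chains of equal size is forbidden as a sublattice.
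\end{abstract}

\section{Introduction, results}

Given a property $\Gamma$ of set systems, let $f(m,\Gamma)$ denote the largest integer such that every family of $m$ sets has a subfamily of at least this size with property $\Gamma$. The study of this function began with a question of Moser on union-free subfamilies. After work of Erd\H os and Koml\'os~\cite{EK} and of Erd\H os and Shelah~\cite{ES}, that question was settled by Fox, Lee, and Sudakov~\cite{FLS}, who proved that the answer is $\lfloor\sqrt{4m+1}\rfloor-1$.

A {\it Boolean algebra of dimension $d$} consists of $2^d$ distinct sets $B_I$, $I\subseteq[d]=\{1,\dots,d\}$, satisfying $B_I\cup B_J=B_{I\cup J}$ and $B_I\cap B_J=B_{I\cap J}$. A family that includes no such system is {\it $B_d$-free}. Erd\H os and Shelah~\cite{ES} showed that $f(m,B_2\text{\rm -free})=O(m^{2/3})$ and conjectured that this is sharp. Bar\'at, F\"uredi, Kantor, Kim, and Patk\'os~\cite{BFKKP} confirmed their conjecture by proving, for all $d\ge2$,
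\begin{equation}\label{eq:old}
 c_d\, m^{1-\frac{\lceil\log_2(d+2)\rceil-1}{2^d-1}}\le f(m,B_d\text{\rm -free})\le c_d'\,m^{1-\frac1{2^d-1}}
\end{equation}
with constants $c_d,c_d'>0$. The two exponents differ whenever $d\ge3$; for $d=3$ they are $5/7$ and $6/7$. To our knowledge, neither has been improved since. We show that the upper one is correct in every dimension.

\begin{theorem}\label{thm:main}
For every integer $d\ge2$ and every $\eps>0$, if $m$ is large enough, then
$$ f(m,B_d\text{\rm -free})\ge m^{1-\frac1{2^d-1}-\eps}. $$
Consequently, $f(m,B_d\text{\rm -free})=m^{(2^d-2)/(2^d-1)+o(1)}$.
\end{theorem}

The lower bound in (\ref{eq:old}) comes from counting all Boolean algebras in the family and then applying the deletion method. To obtain Theorem~\ref{thm:main} in this way one would need the count to be at most $m^{2+o(1)}$. This fails for $d\ge3$, since the power set of size $m=2^n$ has $\Theta(m^{\log_2(d+2)})$ Boolean algebras of dimension $d$. We prove that the surplus can always be removed by passing to a subfamily of size $m^{1-o(1)}$.

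It takes no extra work to do this for products of longer chains. An {\it $(s,d)$-grid} is a system $(B_u)_{u\in[s]^d}$ of distinct sets with $B_u\cup B_v=B_{u\vee v}$ and $B_u\cap B_v=B_{u\wedge v}$, where $\vee$ and $\wedge$ are the coordinatewise maximum and minimum. Thus a $(2,d)$-grid is a Boolean algebra of dimension $d$.

\begin{theorem}\label{thm:few}
Let $s,d\ge2$ be integers, let $\eps>0$, and let $m$ be large enough. Then every family of $m$ sets has a subfamily of size at least $m^{1-\eps}$ that contains at most $m^{s+\eps}$ $(s,d)$-grids.
\end{theorem}

This gives the following result, whose case $s=2$ is Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:grid}
For fixed integers $s,d\ge2$,
$$ f(m,(s,d)\text{\rm -grid free})=m^{1-\frac{s-1}{s^d-1}+o(1)}. $$
\end{theorem}

Conlon, Fox, and Sudakov~\cite{CFS} obtained the same exponent for the largest $K_{s,\dots,s}$-free subgraph guaranteed in a $d$-uniform hypergraph with $m$ edges. In their setting the number of forbidden copies is always $O(m^s)$, so the difficulty above does not arise. The upper bound in Theorem~\ref{thm:grid} follows from their work; our contribution is the lower bound.

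Here is the plan. We reveal a member $X$ of the family one ground element at a time, and mark the elements at which both answers are reasonably likely. Only $O(\log m)$ elements get marked. In Section~\ref{sec:count} we show that a surplus of grids can only come from pairs $A\subset B$ such that many elements of $B\setminus A$ are marked for both sets. In Section~\ref{sec:pairs} we find a large subfamily with no such pair, using a covering lemma proved in Section~\ref{sec:cover}. In Section~\ref{sec:conc} we also disprove, for odd $d\ge 3$, a conjecture of~\cite{BFKKP} on the maximum number of Boolean algebras.

\section{A covering lemma using Ramsey theory}\label{sec:cover}

The aim of this section is Lemma~\ref{lem:cover}, a statement about arbitrary monotone set functions. As in the strong regularity lemma of Alon, Fischer, Krivelevich, and Szegedy~\cite{AFKS}, its precision may be any prescribed function of the number of parts.

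We start with two standard facts. The {\it density} of a subset $P$ of a finite nonempty set $S$ is $|P|/|S|$.

\begin{lemma}\label{lem:overlap}
For all $a,b\in(0,1]$ there is an integer $R=R(a,b)$ with the following property. If $P_1,\dots,P_R\subseteq S$ have density at least $a$, and $G_1,\dots,G_R\subseteq\Omega$ have density at least $b$, then for some $i<j$ the sets $P_i\cap P_j$ and $G_i\cap G_j$ have densities at least $a^2/2$ and $b^2/2$, respectively.
\end{lemma}

\begin{proof}
Take $r=\lceil 2/a\rceil$ sets of density at least $a$, and let $Z$ count those containing a uniformly random point. By convexity, $\mathbb E(Z(Z-1))\ge ra(ra-1)\ge r^2a^2/2$. So two of the sets meet in density at least $a^2/2$. By Ramsey's theorem, for large $R$ there are therefore $\lceil 2/b\rceil$ indices such that every two of the corresponding sets $P_i$ meet in density at least $a^2/2$. Apply the first observation to the sets $G_i$ with these indices.
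\end{proof}

The second fact is the Paris--Harrington form of Ramsey's theorem~\cite{PH}.

\begin{lemma}\label{lem:PH}
For every positive integer $r$ and every function $g:\mathbb N\to\mathbb N$ there is an $\ell$ such that each $r$-coloring of the pairs of $[\ell]$ has a nonempty homogeneous set $H$ with $|H|\ge g(\min H)$.
\end{lemma}

\begin{proof}
Otherwise K\H onig's lemma gives a coloring of the pairs of $\mathbb N$ with no such finite set $H$. A long initial segment of an infinite homogeneous set contradicts this.
\end{proof}

A {\it ranked set} is a finite nonempty set $S$ with a function $\rho:2^S\to[0,1]$ such that $T\subseteq U$ implies $\rho(T)\le\rho(U)$. In an argument of $\rho$, a sequence stands for the set of its entries. For $U\subseteq S$ and $\eta>0$ put
$$ \cl_\eta(U):=\{x\in S:\ \rho(U\cup\{x\})\le\rho(U)+\eta\}. $$
For the rest of this section fix $\gamma\in(0,1)$. We say that $T$ {\it predicts} $U$ if
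$$ \rho(T\cup U)\le\rho(T)+\gamma. $$
For $\emptyset\ne J\subseteq S$ and an integer $t\ge0$, let $h_J(t)$ be the average of $\rho(T)$ over all sequences $T\in J^t$. The function $h_J$ is nondecreasing and takes values in $[0,1]$. The next lemma uses the increment argument familiar from correlation rounding, see, e.g.,~\cite{RT}.

\begin{lemma}\label{lem:sample}
Let $t\ge1$ and $\eta>0$, and suppose that $h_J(t+\lceil4/\eta\rceil)-h_J(t)\le\gamma/4$. Then there is a set $U\subseteq J$ with $|U|\le4/\eta$ such that at least half of the elements of $J$ lie in $\cl_\eta(U)$, and at least half of the sequences in $J^t$ predict $U$.
\end{lemma}

\begin{proof}
There is an integer $k$ with $0\le k<\lceil4/\eta\rceil$ and $h_J(k+1)-h_J(k)\le\eta/4$. Choose $U\in J^k$, $x\in J$ and $T\in J^t$ uniformly and independently. The nonnegative random variables $\rho(U\cup\{x\})-\rho(U)$ and $\rho(T\cup U)-\rho(T)$ have expectations at most $\eta/4$ and $\gamma/4$, respectively. By Markov's inequality,
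$$ \mathbb P(x\notin\cl_\eta(U))+\mathbb P(T\text{ does not predict }U)\le 1/2. $$
Fix a value of $U$ for which the two conditional probabilities sum to at most $1/2$, and take the set of its entries.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $\delta\in(0,1)$, $c:=\delta^4/128$, and let $\eta:\mathbb N\to(0,1)$ be any function. There is an integer $L=L(\delta,\gamma,\eta)$ such that in every ranked set $(S,\rho)$ one can find sets $U_1,\dots,U_M\subseteq S$, with $1\le M\le L$ and $|U_i|\le L$, having the following property. For every $J\subseteq S$ of density at least $\delta$ there is an $i\in[M]$ such that
\begin{itemize}
\item[\rm (i)] $|J\cap\cl_{\eta(M)}(U_i)|\ge c|S|$, and
\item[\rm (ii)] some $T\subseteq J$ with $|T|\le L$ predicts $U_i$.
\end{itemize}
\end{lemma}

It will be essential that $c$ does not depend on $\gamma$.

\begin{proof}
Put $a:=\delta^2/8$ and $t_1:=1$. For $n=1,2,\dots$ define
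$$ b_n:=\delta^{2t_n}/8,\quad M_n:=R(a,b_n),\quad \eta_n:=\min_{j\le n}\eta(M_j),\quad t_{n+1}:=t_n+\lceil4/\eta_n\rceil. $$
Let $\ell$ be given by Lemma~\ref{lem:PH} for $\lfloor4/\gamma\rfloor+1$ colors and the function
$g(n):=2+R(\delta/2,\delta^{t_{n+1}}/2)$. Set $L:=\max\{t_{\ell+1},M_1,\dots,M_\ell\}$. None of these numbers depends on $(S,\rho)$.

Call $J\subseteq S$ {\it large} if its density is at least $\delta$. A large set $J$ is {\it $n$-good} if there is a set $U\subseteq S$ with $|U|\le L$ such that
\begin{itemize}
\item the set $P:=J\cap\cl_{\eta_n}(U)$ has density at least $a$ in $S$, and
\item the set $G$ of those sequences in $J^{t_n}$ that have an initial segment predicting $U$ has density at least $b_n$ in $S^{t_n}$.
\end{itemize}

{\it Step 1: for some $n\le\ell$, all large sets are $n$-good.}
Suppose not, and for each $n\le\ell$ pick a large set $J_n$ that is not $n$-good. Give the pair $i<n$ the color $\lfloor4h_{J_n}(t_{i+1})/\gamma\rfloor$. By the choice of $\ell$ there is a homogeneous set $n_0<n_1<\dots<n_{R+1}$, where
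$$ t:=t_{n_0+1}\quad\text{and}\quad R:=R(\delta/2,\delta^t/2). $$

Let $2\le j\le R+1$. The pairs $\{n_0,n_j\}$ and $\{n_{j-1},n_j\}$ have the same color, so
$$ h_{J_{n_j}}(t_{n_{j-1}+1})-h_{J_{n_j}}(t)\le\gamma/4. $$
Moreover $t\le t_{n_{j-1}}$, and hence $t+\lceil4/\eta_{n_{j-1}}\rceil\le t_{n_{j-1}+1}$. Thus Lemma~\ref{lem:sample} applies to $J_{n_j}$, $t$ and $\eta_{n_{j-1}}$. It gives a set $U_j'$ of size at most $L$ such that
$$ P_j:=J_{n_j}\cap\cl_{\eta_{n_{j-1}}}(U_j')\quad\text{and}\quad
   G_j:=\{T\in J_{n_j}^{\,t}:\ T\text{ predicts }U_j'\} $$
have densities at least $\delta/2$ in $S$ and at least $\delta^t/2$ in $S^t$, respectively.

By Lemma~\ref{lem:overlap} there are $2\le i<j\le R+1$ such that $P_i\cap P_j$ has density at least $a$ and $G_i\cap G_j$ has density at least $\delta^{2t}/8$. Write $n:=n_i$. Since $n\le n_{j-1}$, we have $\eta_n\ge\eta_{n_{j-1}}$, and so
$$ P_i\cap P_j\subseteq J_n\cap\cl_{\eta_n}(U_j'). $$
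Every sequence in $G_i\cap G_j$ lies in $J_n^t$ and predicts $U_j'$. Append $t_n-t\ge0$ elements of $J_n$ to these sequences in all possible ways. The resulting set has density at least $\delta^{2t}\delta^{t_n-t}/8\ge b_n$ in $S^{t_n}$. Hence $U_j'$ shows that $J_n$ is $n$-good, a contradiction.

{\it Step 2: choosing $U_1,\dots,U_M$.}
Fix $n$ as in Step 1, and for each large $J$ fix $U(J)$, $P(J)$, $G(J)$ as in the definition of an $n$-good set. Call two large sets $J,J'$ {\it linked} if $P(J)\cap P(J')$ has density at least $a^2/2=c$ and $G(J)\cap G(J')\ne\emptyset$. Each large set is linked to itself. Take a maximal collection of large sets in which no two distinct members are linked. By Lemma~\ref{lem:overlap} it has fewer than $M:=M_n$ members. Let $U_1,\dots,U_M$ list the sets $U(J')$ for $J'$ in this collection, with repetitions.

Any large $J$ is linked to a member $J'$ of the collection; let $U_i=U(J')$. As $\eta_n\le\eta(M)$, the set $J\cap\cl_{\eta(M)}(U_i)$ contains $P(J)\cap P(J')$, which gives (i). A sequence in $G(J)\cap G(J')$ has all its entries in $J$ and has an initial segment predicting $U_i$, which gives (ii).
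\end{proof}

\section{Subfamilies avoiding conflicting pairs}\label{sec:pairs}

We now combine Lemma~\ref{lem:cover} with a random selection. The selection is in the spirit of F\"uredi's homogenization in the delta-system method~\cite{F} and of the random binning of Slepian and Wolf~\cite{SW}.

Suppose that a set $S(X)$ of at most $N$ elements is assigned to each member $X$ of a family $\cF$. We do not require $S(X)\subseteq X$. A pair $(A,B)$ of members of $\cF$ is {\it $\delta$-conflicting} if
$$ A\subset B\quad\text{and}\quad |S(A)\cap S(B)\cap(B\setminus A)|\ge\delta N. $$

\begin{theorem}\label{thm:pairs}
Let $\eps,\delta\in(0,1)$, let $m$ be large enough in terms of $\eps$ and $\delta$, and let $N$ be an integer with $1\le N\le\ln^2m$. Then for every family $\cF$ of $m$ sets and every such assignment, some subfamily of size at least $\frac12m^{1-\eps}$ contains no $\delta$-conflicting pair.
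\end{theorem}

If all the sets $S(X)$ were contained in one small set $W$, it would suffice to keep the members with the most popular value of $|X\cap W|$. In general, each member will use a bounded number of small sets $W$ of its own.

\begin{proof}
Adding new elements that lie in no member of $\cF$, we may assume that $|S(X)|=N$ for all $X$. For a finite set $T$ let $\deg T$ be the number of $X\in\cF$ with $T\subseteq S(X)$. When $\deg T>0$ and $\beta>0$, put
$$ \rho(T):=1-\log_m\deg T,\qquad W_\beta(T):=\{x:\ \deg(T\cup\{x\})\ge m^{-\beta}\deg T\}. $$
Counting the pairs $(x,X)$ with $T\cup\{x\}\subseteq S(X)$ gives
\begin{equation}\label{eq:W}
 |W_\beta(T)|\le Nm^\beta.
\end{equation}
Each $S(X)$ has at most $(N+1)^L$ subsets of size at most $L$, so in the same way, for every positive integer $L$,
\begin{equation}\label{eq:list}
 |\{U:\ |U|\le L,\ \deg(T\cup U)\ge m^{-\beta}\deg T\}|\le(N+1)^Lm^\beta.
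\end{equation}
For each $A\in\cF$ the pair $(S(A),\rho)$ is a ranked set, in which $\cl_\beta(U)=W_\beta(U)\cap S(A)$. Let
$$ c:=\delta^4/128,\qquad \gamma:=c\eps/4,\qquad \eta(M):=(\gamma2^{-M})^2, $$
and let $L$ be given by Lemma~\ref{lem:cover}. It depends only on $\eps$ and $\delta$.

{\it Tags.} For each $A\in\cF$, apply Lemma~\ref{lem:cover} to $(S(A),\rho)$ and fix the resulting $M$ and $U_1,\dots,U_M$. Put $\zeta:=\gamma2^{-M}$, so that $\eta(M)=\zeta^2$. Let $Z_1,Z_2,\dots$ be the nonempty cells of the Venn diagram of the sets $\cl_{\zeta^2}(U_i)$ in $S(A)$. They partition $S(A)$, and there are at most $2^M$ of them.

For each $j$ fix a set $T_j\subseteq Z_j$ such that
$$ |T_j|\le1/\zeta\quad\text{and}\quad Z_j\subseteq W_\zeta(T_j). $$
To find it, start with the empty set and, as long as possible, add an element of $Z_j\setminus W_\zeta(T_j)$. Each step raises $\rho(T_j)$ by more than $\zeta$, so there are at most $1/\zeta$ steps. The {\it tags} of $A$ are the quadruples
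$$ \bigl(j,\ |Z_j|,\ W_\zeta(T_j),\ |A\cap W_\zeta(T_j)|\bigr). $$
The {\it weight} of a tag is its second entry divided by $N$. The tags of $A$ are distinct and have total weight $1$. Different members of $\cF$ may share tags.

{\it The tags of a conflicting pair.} Let $(A,B)$ be $\delta$-conflicting, and put $J:=S(A)\cap S(B)\cap(B\setminus A)$. We use the notation above for $A$. Fix $i$ and $T\subseteq J$ as in Lemma~\ref{lem:cover}. Let $\tau(A,B)$ be the set of those tags of $A$ whose cell $Z_j$ lies in $\cl_{\zeta^2}(U_i)$ and meets $J$. We claim the following.
\begin{itemize}
\item[(a)] The total weight of $\tau(A,B)$ is at least $c$.
\item[(b)] No member of $\tau(A,B)$ is a tag of $B$.
\item[(c)] For fixed $B$, there are at most $(2N)^Cm^{3\gamma}$ distinct sets $\tau(A,B)$, where $C$ depends only on $\eps$ and $\delta$.
\end{itemize}

The cells in question cover $J\cap\cl_{\zeta^2}(U_i)$, which proves (a). If $Z_j$ is one of them, then $W:=W_\zeta(T_j)$ contains an element of $B\setminus A$. Since $A\subset B$, we get $|A\cap W|<|B\cap W|$. But a tag of $B$ with third entry $W$ has fourth entry $|B\cap W|$. This proves (b).

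For (c), we specify $\tau(A,B)$ in stages. There are at most $L$ choices for $M$, which determines $\zeta$, and at most $(N+1)^L$ choices for $T\subseteq S(B)$. As $T$ predicts $U_i$, inequality (\ref{eq:list}) leaves at most $(N+1)^Lm^\gamma$ choices for the set $U_i$. There are at most $2^{2^L}$ choices for the set of indices $j$ occurring in $\tau(A,B)$. For each such $j$, the tag is determined by the following data, which we count using (\ref{eq:W}):
\begin{itemize}
\item the number $|Z_j|$, with at most $N$ choices;
\item the set $T_j\subseteq W_{\zeta^2}(U_i)$, with at most $(Nm^{\zeta^2}+1)^{1/\zeta}\le(2N)^{1/\zeta}m^\zeta$ choices;
\item the number $|A\cap W_\zeta(T_j)|$, with at most $Nm^\zeta+1\le2Nm^\zeta$ choices.
\end{itemize}
The total exponent of $m$ is at most $\gamma+2^M\cdot2\zeta=3\gamma$. Since $M\le L$ and $1/\zeta\le2^L/\gamma$, the product of the other factors is at most a bounded power of $2N$. This proves (c).

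{\it Random selection.} Choose the tags independently, a tag of weight $w$ with probability $m^{-\eps w}$. Let $\cF'$ consist of those $B\in\cF$ for which all tags of $B$ are chosen, but none of the sets $\tau(A,B)$ is chosen in its entirety. Here $A$ ranges over all members of $\cF$ such that $(A,B)$ is $\delta$-conflicting.

If $(A,B)$ is $\delta$-conflicting and $A\in\cF'$, then all of $\tau(A,B)$ is chosen, so $B\notin\cF'$. Hence $\cF'$ contains no $\delta$-conflicting pair. By (b), the two conditions defining the event $B\in\cF'$ are independent. So (a) and (c) give
$$ \mathbb P(B\in\cF')\ge m^{-\eps}\left(1-(2N)^Cm^{3\gamma-c\eps}\right)
   =m^{-\eps}\left(1-(2N)^Cm^{-\gamma}\right)\ge\tfrac12m^{-\eps} $$
for large $m$. Therefore $\mathbb E|\cF'|\ge\frac12m^{1-\eps}$.
\end{proof}

\section{Subfamilies with few Boolean algebras and grids}\label{sec:count}

Here we deduce the theorems of the introduction. Fix $s,d\ge2$, call an $(s,d)$-grid simply a {\it grid}, and write
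$$ V:=[s]^d,\qquad K:=s^d,\qquad D:=s^{d-1},\qquad k:=d(s-1)+2. $$
The set $V$ is ordered coordinatewise. A {\it pattern} is a function $\sigma:V\to\{0,1\}$ that is either constant, or equals $1$ exactly on a set $\{u:u_i\ge j\}$ with $i\in[d]$ and $2\le j\le s$. In the latter case $\sigma$ has {\it direction} $i$ and {\it threshold} $j$. There are $k$ patterns.

\begin{lemma}\label{lem:patterns}
{\rm (i)} For every grid $(B_u)$ and every element $x$, the indicator function of $\{u:x\in B_u\}$ is a pattern.

{\rm (ii)} Two distinct patterns differ in at least $D$ points.

{\rm (iii)} Any three distinct patterns can be named $\sigma,\sigma',\sigma''$ so that, for some $u<v$ in $V$, we have $\sigma(u)=0$ and $\sigma(v)=1$, while $\sigma'$ and $\sigma''$ differ both at $u$ and at $v$.
\end{lemma}

\begin{proof}
(i) The set $\{u:x\in B_u\}$ is closed upwards and under $\wedge$. So it is empty or has the form $\{u:u\ge z\}$. If two coordinates of $z$ exceeded $1$, then $z=u\vee v$ for some $u,v<z$, and $x\in B_z=B_u\cup B_v$ would be impossible.

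(ii) This is clear for the two constants. Otherwise one of the patterns has some direction $i$. On each of the $D$ lines of $V$ in direction $i$, the other pattern is constant or has a different threshold.

(iii) Suppose first that some direction $i$ belongs to exactly one of the three patterns, and call this one $\sigma$. The other two differ at some point, and hence on the whole line through it in direction $i$. Let $u,v$ be the endpoints of that line. In the remaining case the nonconstant patterns among the three have a common direction $i$. Assign thresholds $1$ and $s+1$ to the constants $1$ and $0$, respectively. Let $\sigma$ be the pattern with the middle threshold $j$, and take $u,v$ on a line in direction $i$ with $u_i=j-1$ and $v_i=j$.
\end{proof}

We count grids by revealing the ground set one element at a time. Kane and Tao~\cite{KT} use an induction of this kind to count disjoint unions, and the bounds (\ref{eq:rare}) below are the usual halving argument, see~\cite{Li}.

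\begin{proof}[Proof of {\rm\bf Theorem~\ref{thm:few}}.]
Let $|\cF|=m$ and $0<\eps<1$. Some finite set of elements distinguishes all members of $\cF$, and taking traces on it maps distinct grids to distinct grids. So we may assume that $\cF\subseteq2^{[n]}$.

Choose constants $\theta,\kappa,\delta\in(0,1/2)$, in this order, so that with $\lambda:=\kappa^D$ we have
\begin{equation}\label{eq:const}
 \frac{K\ln k}{\ln(1/\theta)}\le\frac\eps3,\qquad
 \frac{Kk\kappa}{\theta}\le\frac\eps3,\qquad
 \frac{2K^2\delta\ln(1/\kappa)}{\lambda}\le\frac\eps3.
\end{equation}
For $X\in\cF$ and $x\in[n]$ let
$$ p_x(X):=\frac{|\{Y\in\cF:\ Y\cap[x]=X\cap[x]\}|}{|\{Y\in\cF:\ Y\cap[x-1]=X\cap[x-1]\}|}. $$
Call $x$ {\it $\beta$-balanced} for $X$ if $\beta\le p_x(X)\le1-\beta$. Two members that agree on $[x-1]$ have equal values of $p_x$ if they agree at $x$, and values summing to $1$ otherwise. In particular, being $\beta$-balanced depends only on $X\cap[x-1]$. Since $\prod_xp_x(X)=1/m$, for every $X$ and every $\beta\in(0,1/2)$ we have
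\begin{equation}\label{eq:rare}
\begin{split}
 |\{x:\ x\text{ is $\beta$-balanced for }X\}|&\le(\ln m)/\beta,\\
 |\{x:\ p_x(X)<\beta\}|&\le(\ln m)/\ln(1/\beta).
\end{split}
\end{equation}

Let $S(X)$ be the set of elements that are $\lambda$-balanced for $X$, and let $N:=\lceil(\ln m)/\lambda\rceil\le2(\ln m)/\lambda$. For large $m$, Theorem~\ref{thm:pairs} with $\eps/2$ in place of $\eps$ gives a subfamily $\cF'$ of size at least $m^{1-\eps}$ with no $\delta$-conflicting pair. Let $\cC$ be the set of grids in $\cF'$. We show that $|\cC|\le m^{s+\eps}$. The numbers $p_x(X)$ continue to refer to $\cF$.

For a grid $(B_u)\in\cC$, call an element $x\in[n]$
\begin{itemize}
\item a {\it surprise} if $p_x(B_u)<\theta$ for some $u$;
\item a {\it fork} if $x$ is $\theta$-balanced for some $B_u$;
\item a {\it conflict} if $x\in S(B_u)\cap S(B_v)\cap(B_v\setminus B_u)$ for some $u<v$.
\end{itemize}
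An element may have several of these properties. By (\ref{eq:rare}) and the choice of $\cF'$, the grid has at most $K(\ln m)/\ln(1/\theta)$ surprises, at most $K(\ln m)/\theta$ forks, and at most $K^2\delta N$ conflicts. Put
$$ w_x:=\prod_{u\in V}p_x(B_u)^{1/D}. $$
Let $\widetilde w_x$ be obtained from $w_x$ by multiplying it by $1/k$ if $x$ is a surprise, by $1/(1+k\kappa)$ if $x$ is a fork, and by $\kappa$ if $x$ is a conflict, using all factors that apply. We have $\prod_xw_x=m^{-K/D}=m^{-s}$. By (\ref{eq:const}), the factors of each of the three kinds have product at least $m^{-\eps/3}$. Thus every grid in $\cC$ satisfies
\begin{equation}\label{eq:each}
 \prod_{x=1}^n\widetilde w_x\ge m^{-s-\eps}.
\end{equation}

Now fix $x$ and the traces $(B_u\cap[x-1])_{u\in V}$. Let $\Sigma$ be the set of patterns that $x$ has in the grids of $\cC$ with these traces. The fixed traces determine the sets $B_u$ for which $x$ is $\theta$-balanced or $\lambda$-balanced, and so whether $x$ is a fork. Together with a pattern $\sigma\in\Sigma$, they also determine whether $x$ is a surprise or a conflict, as well as the numbers $p_x(B_u)$, $w_x$ and $\widetilde w_x$. Denote these numbers by $p(u,\sigma)$, $w(\sigma)$ and $\widetilde w(\sigma)$. We claim that
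\begin{equation}\label{eq:local}
 \sum_{\sigma\in\Sigma}\widetilde w(\sigma)\le1.
\end{equation}

First let $\sigma,\sigma'\in\Sigma$ be distinct. By Lemma~\ref{lem:patterns}(ii) they differ on a set $H$ of $D$ points, and $p(u,\sigma)+p(u,\sigma')=1$ for $u\in H$. Dropping the factors outside $H$ and using the AM--GM inequality, we obtain
\begin{equation}\label{eq:two}
 w(\sigma)+w(\sigma')\le\frac1D\sum_{u\in H}\bigl(p(u,\sigma)+p(u,\sigma')\bigr)=1.
\end{equation}
Of course, also $w(\sigma)\le1$ for each single $\sigma$.

Suppose that $x$ is not a fork. If two patterns differ at $u$, then one of them has $p(u,\cdot)<\theta$. So $x$ is a surprise for all patterns in $\Sigma$, with at most one exception. If there is no exception, then each term of (\ref{eq:local}) is at most $1/k$. If $\sigma$ is the exception, then by (\ref{eq:two}) the sum is at most
$$ w(\sigma)+\frac{k-1}{k}\,(1-w(\sigma))\le1. $$

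Suppose that $x$ is a fork. Call $\sigma\in\Sigma$ {\it plain} if it does not make $x$ a conflict and $p(u,\sigma)\ge\lambda$ for all $u$. At most two patterns are plain. Indeed, given three plain patterns, take $\sigma,\sigma',\sigma''$ and $u<v$ as in Lemma~\ref{lem:patterns}(iii). The numbers $p(u,\sigma')$ and $p(u,\sigma'')$ are at least $\lambda$ and sum to $1$, so $x$ is $\lambda$-balanced for $B_u$. The same holds for $B_v$. Then $\sigma$ makes $x$ a conflict, which is a contradiction. By (\ref{eq:two}), the plain patterns therefore contribute at most $1/(1+k\kappa)$ to the sum. Each other pattern makes $x$ a conflict or has $w(\sigma)\le\lambda^{1/D}=\kappa$, so it contributes at most $\kappa/(1+k\kappa)$. This proves (\ref{eq:local}).

Finally, let $Q_x$ be the sum of $\prod_{y\le x}\widetilde w_y$ over the distinct systems $(B_u\cap[x])_{u\in V}$ arising from grids in $\cC$. By (\ref{eq:local}), $Q_n\le Q_{n-1}\le\dots\le Q_0\le1$. By (\ref{eq:each}), $Q_n\ge|\cC|\,m^{-s-\eps}$. Hence $|\cC|\le m^{s+\eps}$.
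\end{proof}

\begin{proof}[Proof of {\rm\bf Theorems~\ref{thm:main} and~\ref{thm:grid}}.]
Let $q:=(s^d-1)/(s-1)$. For the lower bound we use the deletion method as in~\cite{BFKKP,CFS}, but inside the subfamily $\cF'$ given by Theorem~\ref{thm:few}. Keep each member of $\cF'$ independently with probability
$$ p:=\tfrac12\,m^{-(s-1+2\eps)/(K-1)}, $$
and then discard one set from each surviving grid. What remains contains no grid, and its expected size is at least
$$ pm^{1-\eps}-p^Km^{s+\eps}=(1-2^{1-K})\,pm^{1-\eps}\ge\tfrac14\,m^{1-1/q-2\eps}. $$
As $\eps>0$ is arbitrary, the lower bounds in both theorems follow.

For $s=2$ the upper bound is in (\ref{eq:old}). For general $s$ we use the same construction, a product of chains, which goes back to~\cite{ES}. Given a positive integer $t$, take $d$ chains on disjoint ground sets, the $i$th having $t^{s^{i-1}}$ members. Let $\cF$ consist of all unions of one member from each chain. Its $t^q$ members correspond to the edges of the complete $d$-partite $d$-uniform hypergraph with parts of sizes $t,t^s,\dots,t^{s^{d-1}}$, and every copy of $K_{s,\dots,s}$ gives a grid. Conlon, Fox, and Sudakov~\cite[Theorem 3.2]{CFS} proved that a $K_{s,\dots,s}$-free subgraph of this hypergraph has at most $st^{q-1}$ edges. Taking $t=\lceil m^{1/q}\rceil$ and any $m$ members of $\cF$, we get
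$f(m,(s,d)\text{\rm -grid free})=O(m^{1-1/q})$.
\end{proof}

\section{Problems, concluding remarks}\label{sec:conc}

It was conjectured in~\cite[Conjecture 5.1]{BFKKP} that no family of $2^n$ sets has more Boolean algebras of dimension $d$ than $2^{[n]}$. In fact, the surplus removed by Theorem~\ref{thm:few} can be polynomially larger than it is in the power set.

\begin{proposition}
For every odd $d\ge3$ there is an $h<1$ such that some family of $2^n$ sets contains at least $(d+2)^{(1/h-o(1))n}$ Boolean algebras of dimension $d$, as $n\to\infty$. The family $2^{[n]}$ contains at most $(d+2)^n$.
\end{proposition}

\begin{proof}
The second statement follows from Lemma~\ref{lem:patterns}(i) with $s=2$. For the first, let $h<1$ be the binary entropy of $(d+1)/(2d+4)$. For $r=(d+2)t$, consider the subsets of $[r]$ of sizes $t,2t,\dots,(d+1)t$. As $d$ is odd, each of these sizes is at distance at least $t/2$ from $r/2$, so there are at most $(d+1)2^{hr}$ such sets. Take the largest $t$ for which this bound is at most $2^n$, so that $r=n/h-O(1)$, and add arbitrary sets to reach $2^n$ members.

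An ordered partition of $[r]$ into $t$-sets $A_0,\dots,A_{d+1}$ gives the Boolean algebra $B_I=A_0\cup\bigcup_{i\in I}A_i$, $I\subseteq[d]$, in our family. Each algebra arises from at most $d!$ partitions, and the number of partitions is $r!/(t!)^{d+2}=(d+2)^{r-o(r)}$.
\end{proof}

\begin{prob}
For $d\ge3$, what is the order of magnitude of the maximum number of Boolean algebras of dimension $d$ in a family of $m$ sets?
\end{prob}

Theorem~\ref{thm:main} determines the exponent, but not the order of magnitude. Because of Lemma~\ref{lem:PH}, the $o(1)$ term given by our proof tends to zero very slowly. For $d=2$ the error term is unnecessary, by (\ref{eq:old}).

\begin{prob}
Is $f(m,B_d\text{\rm -free})=\Theta(m^{1-1/(2^d-1)})$ for every $d\ge3$?
\end{prob}

\end{document}
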